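\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\IP}{\mathbb P}
\newcommand{\mo}{\mathcal O}
\newcommand{\bo}{\overline{\mathcal O}}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\err}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\mb}{\mathbf 1}
\newcommand{\dd}{\mathsf d}
\newcommand{\ii}{\mathbf i}
\newcommand{\lal}{\langle}
\newcommand{\ral}{\rangle}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\title[Optimal propagation of chaos with no-flux boundary conditions]{Optimal propagation of chaos for aggregation equations with no-flux boundary conditions and measurable interactions}
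\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We study $N$ diffusing particles that are reflected at the boundary of a bounded domain and interact through a bounded measurable kernel, for instance a sharp sensing zone. Suppose that the domain is Lipschitz and satisfies the uniform exterior sphere condition, as every convex domain does. We prove that the system is strongly well posed and that each trajectory stays within $O(N^{-1/2})$ of its mean-field counterpart, in every $L^p$ with $p<\infty$, on every finite time interval and for every initial law. The largest of the $N$ errors is at most $N^{-1/2}e^{O(\sqrt{\log N})}$ in general, and is $O(N^{-1/2})$ for sensing zones in convex domains with bounded initial density. Examples show that these rates are optimal and that the trajectory estimate fails in every reentrant planar sector. This improves a theorem of Choi and Salem [Math. Models Methods Appl. Sci., 28, (2018), 223--258].
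\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In models of swarms and crowds, an individual reacts only to the neighbors that it can see, and the group is often confined by walls. The first feature makes the interaction discontinuous, and the second adds a singular reflecting force. We are interested in how accurately the mean-field approximation describes individual trajectories when both are present. Let $\mo\subset\R^d$ be a bounded connected open set with Lipschitz boundary. For $x\in\pa\mo$, let $\mathcal N(x)$ be the set of unit vectors $n$ such that $B(x+rn,r)\cap\mo=\emptyset$ for some $r>0$. Given $\sigma>0$, independent Brownian motions $B^i$ and, independently of them, i.i.d. initial positions $X^i_0$ with law $\rho_0\in\mathcal P(\bo)$, we consider the stochastic integral equations (SIEs) in $\bo$
\begin{equation}\label{sys}
\left\{\begin{aligned}
X^i_t&=X^i_0+\int_0^tV_s[\mu^N_s](X^i_s)\,ds+\sqrt{2\sigma}B^i_t-K^i_t,\qquad i=1,\dots,N,\\
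K^i_t&=\int_0^tn^i_s\,d|K^i|_s,\quad n^i_s\in\mathcal N(X^i_s),\qquad |K^i|_t=\int_0^t\mb_{\pa\mo}(X^i_s)\,d|K^i|_s.
\end{aligned}\right.
\end{equation}
Here $\mu^N_t=\frac1N\sum_i\delta_{X^i_t}$ and
\[
V_t[\mu](x)=\int\Gamma_t(x,y)\,\mu(dy),\qquad \Gamma:[0,\infty)\times\bo\times\bo\to\R^d\ \text{ Borel},\quad|\Gamma|\le M .
\]
A sharp sensing zone $K(w(x))$ with orientation field $w$ corresponds to
\begin{equation}\label{zone}
\Gamma(x,y)=\nabla\varphi(x-y)\mb_{K(w(x))}(y-x).
\end{equation}
We compare \eqref{sys} with the nonlinear SIEs driven by the same data,
\begin{equation}\label{nl}
Y^i_t=X^i_0+\int_0^tV_s[\rho_s](Y^i_s)\,ds+\sqrt{2\sigma}B^i_t-\widetilde K^i_t,\qquad\rho_t=\mathcal L(Y^i_t),
\end{equation}
where $\widetilde K^i$ is the reflecting force of $Y^i$. By It\^o's formula, $\rho$ is a weak solution of
\[
\pa_t\rho+\nabla\cdot(\rho V[\rho])=\sigma\Delta\rho\quad\text{in }\mo,\qquad\lal\sigma\nabla\rho-\rho V[\rho],n\ral=0\quad\text{on }\pa\mo .
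\]

For Lipschitz interactions, propagation of chaos with reflection goes back to Sznitman \cite{Sz}. More recent treatments are \cite{ARRST} for convex domains and \cite{HST} for non-convex $C^3$ domains. Choi and Salem \cite{CS} treated the kernels \eqref{zone} in a convex domain, with $\rho_0\in L^\infty$ and geometric conditions on the zones. They constructed weak solutions of \eqref{sys} and a bounded solution $\rho$ for short times. While $\rho$ is bounded, they estimated $\E\max_i|X^i_t-Y^i_t|$ by $C_mN^{-\frac12+\frac1{2m}}$ for every integer $m\le\sqrt N/2$. Their main theorem bounds $\E\W_p(\mu^N_t,\rho_t)$ by this quantity plus the i.i.d. rate of Fournier and Guillin \cite{FG}. They also pointed out that their method does not reach domains that only satisfy the exterior sphere condition.

Bounded measurable kernels are now well understood at the level of laws, through the entropy and Girsanov methods of Jabin and Wang \cite{JW} and Lacker \cite{La1,La2}. These methods alone do not compare the trajectories of \eqref{sys} and \eqref{nl}. In the whole space, Hao, R\"ockner and Zhang \cite{HRZ} combined them with Zvonkin's transformation and obtained the trajectory rate $N^{-1/2}$ in $L^p$ for $p<2$. With reflection, Zvonkin's transformation is delicate because it moves the boundary. Pathwise uniqueness for measurable drifts in $d\ge2$ was proved by Yang and Zhang \cite{YZ} in $C^3$ domains and by Wang \cite{W} in $C^{2,1}$ domains. These results exclude general convex domains. They also exclude the particle system itself, since $\mo^N$ has corners even when $\mo$ is smooth.

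The purpose of this paper is to prove the optimal trajectory estimate for all bounded kernels, with no smoothness of the boundary. As in \cite{HRZ}, we separate a fluctuation estimate for the empirical field from a stability estimate for one diffusion. The main new ingredient is the stability estimate, Proposition \ref{prop:stab}, whose proof uses no change of variables.

We write $\|\cdot\|_p$ for the norm of $L^p(\IP)$ and $\W_p$, $1\le p\le\infty$, for the Wasserstein distances, and we set
\[
\rho^N_t=\frac1N\sum_{i=1}^N\delta_{Y^i_t},\qquad\err^i_T=\sup_{t\le T}|X^i_t-Y^i_t| .
\]
The letters $c$ and $C$ denote positive constants that may change from line to line and do not depend on $N$.

The paper is organized as follows. The remainder of this section states the results. Section \ref{sec:stab} proves the stability estimate, and Section \ref{sec:wp} deduces well-posedness. Propagation of chaos is proved in Section \ref{sec:pc} and its optimality in Section \ref{sec:opt}. Two auxiliary arguments are given in the appendices.

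\subsection{Main results}
Our assumption on the domain is the classical one from the theory of the Skorokhod problem \cite{LS,Sai}.
\begin{itemize}
\item[\bf(D)] There is $r_0>0$ such that, for all $x\in\pa\mo$, we have $\mathcal N(x)\ne\emptyset$ and
\[
\lal n,y-x\ral\le\frac{|y-x|^2}{2r_0}\qquad\text{for all }n\in\mathcal N(x),\ y\in\bo.
\]
\end{itemize}
For a Lipschitz domain this is equivalent to the uniform exterior sphere condition considered in \cite{CS}, because exterior balls of a fixed radius make the local graphs of $\pa\mo$ semiconvex. All bounded convex domains and all bounded $C^{1,1}$ domains satisfy {\bf(D)}.

We begin with existence and uniqueness.

\begin{theorem}\label{thm:wp}
Assume {\bf(D)}. For every $\rho_0\in\mathcal P(\bo)$ and $N\ge2$, the systems \eqref{sys} and \eqref{nl} have pathwise unique strong solutions on $[0,\infty)$. If $\rho_0\in L^\infty(\mo)$, then $\sup_{t\le T}\|\rho_t\|_{L^\infty}<\infty$ for every $T$.
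\end{theorem}

The next theorem is the main result.

\begin{theorem}\label{thm:main}
Assume {\bf(D)}. There is $C=C(\mo,\sigma,M)$ such that, for all $\rho_0\in\mathcal P(\bo)$, $N\ge2$, $T>0$ and $1\le p<\infty$,
\begin{equation}\label{main}
\|\err^i_T\|_p\le\frac{e^{Cp(1+T)}}{\sqrt N},\qquad\quad\E\max_{i\le N}\err^i_T\le\frac{e^{C(1+T)\sqrt{\log N}}}{\sqrt N}.
\end{equation}
Consequently $\E\sup_{t\le T}|\W_p(\mu^N_t,\rho_t)-\W_p(\rho^N_t,\rho_t)|$ is at most the first bound if $p<\infty$, and at most the second if $p=\infty$.
\end{theorem}

\begin{remark}
For $t>0$ the law $\rho_t$ has a density, so $N$ balls of radius $cN^{-1/d}$ carry at most half of its mass. Hence $\W_1(\rho^N_t,\rho_t)\ge cN^{-1/d}$. If $d\ge3$, Theorem \ref{thm:main} therefore gives
\[
\E\W_p(\mu^N_t,\rho_t)\big/\E\W_p(\rho^N_t,\rho_t)\to1\qquad\text{for every }p\in[1,\infty].
\]
The particles thus approximate $\rho_t$ as well as an i.i.d. sample does, including the leading constant.
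\end{remark}

For sensing zones in convex domains the loss in the second bound can be removed. We use the following condition.
\begin{itemize}
\item[\bf(S)] There is $L$ such that, for all $x\in\bo$ and $\e>0$, some Borel function $m_{x,\e}:\bo\to[0,2M]$ satisfies $\int_\mo m_{x,\e}\,dy\le L\e$ and
\[
|\Gamma_t(x',y')-\Gamma_t(x,y)|\le m_{x,\e}(y)\qquad\text{whenever }t\ge0,\ |x'-x|\le\e,\ |y'-y|\le\e .
\]
\end{itemize}

\begin{theorem}\label{thm:zone}
Let $\mo$ be convex, and assume {\bf(S)} and $\rho_0\in L^\infty(\mo)$. Then, for every $T>0$,
\[
\E\sup_{t\le T}\W_\infty(\mu^N_t,\rho^N_t)\le\E\max_{i\le N}\err^i_T\le CN^{-1/2}.
\]
The constant depends only on $d$, $\diam\mo$, $M$, $L$, $T$ and $\sup_{t\le T}\|\rho_t\|_{L^\infty}$, and not otherwise on $\sigma$.
\end{theorem}

This is the endpoint $m=\infty$ of the estimate in \cite{CS}. The Wasserstein bound of \cite{CS} holds with no geometric assumption beyond the Lipschitz boundary. This part uses only the fluctuation estimate. The meaning of a solution without {\bf(D)} is recalled in Section \ref{ssec:pre}.

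\begin{theorem}\label{thm:lip}
In any bounded Lipschitz domain, for all $\rho_0\in\mathcal P(\bo)$, $T>0$ and $1\le p<\infty$,
\[
\sup_{t\le T}\E\W_p(\mu^N_t,\rho_t)\le C\tau_N,\qquad\tau_N=\begin{cases}N^{-1/2p}&\text{if }2p>d,\\N^{-1/2p}\log(1+N)^{1/p}&\text{if }2p=d,\\N^{-1/d}&\text{if }2p<d.\end{cases}
\]
\end{theorem}

It is natural to ask whether \eqref{main} holds in every Lipschitz domain too, and whether its second bound can always be replaced by $CN^{-1/2}$. Both answers are negative.

\begin{theorem}\label{thm:opt}
Let $\sigma=1$. In each of the following cases there are a bounded kernel and $\rho_0\in L^\infty(\mo)$ for which the stated bound holds for all large $N$.
\begin{itemize}
\item[(i)] If $\mo$ satisfies {\bf(D)}, then $\E\err^1_1\ge cN^{-1/2}$, for a kernel of the form \eqref{zone} that satisfies {\bf(S)}.
\item[(ii)] If $\mo=(-1,1)$, then $\E\max_i\err^i_2\ge cN^{-1/2}e^{\frac12\sqrt{\log N}}$.
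\item[(iii)] Let $\frac12<\alpha<1$ and $\mo=\{re^{i\psi}:0<r<1,\ |\psi|<\frac\pi{2\alpha}\}\subset\R^2$. For a kernel that is smooth in $(x,y)$, and some $T$,
\[
\|\err^1_T\|_p\ge cN^{-\frac\alpha2(1+\frac1p)}\qquad\text{for all }p\ge2 .
\]
\end{itemize}
\end{theorem}

By (iii), the first bound in \eqref{main} fails for large $p$ in every reentrant sector. It fails for $p=2$ once the angle exceeds $3\pi/2$. The kernels in (ii) and (iii) depend on time.

\begin{remark}
The bounds cannot be uniform in $T$, because of the Curie--Weiss phase transition. Take $\mo=(-1,1)$, $\sigma=1$, $\Gamma(x,y)=32y$ and $\rho_0$ uniform, so that $\rho_t=\rho_0$. The particle system is ergodic with invariant density proportional to $e^{16N\bar x^2}$, where $\bar x=\frac1N\sum x_i$. Comparison with $[\frac12,1]^N$ shows that $\{|\bar x|\le\frac14\}$ has invariant mass at most $4^Ne^{-3N}\le e^{-N}$. Hence $\liminf_{t\to\infty}\E\W_1(\mu^N_t,\rho_t)\ge\frac14(1-e^{-N})$. We make no claim for $\sigma=0$, for unbounded kernels, or for the first moment of $\err^1_T$ without {\bf(D)}.
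\end{remark}

\subsection{Examples of interaction kernels}

{\bf Arbitrary zones.-} Theorems \ref{thm:wp}, \ref{thm:main} and \ref{thm:lip} apply to \eqref{zone} as soon as it is bounded and Borel. The zones may have fractal boundaries and $w$ may be discontinuous.

{\bf The zones of Choi and Salem.-} In \cite{CS}, $\nabla\varphi\in W^{1,\infty}$, $w$ is Lipschitz, and there are closed sets $\Theta(w)\supset\pa K(w)$ with two properties. Their $\e$-neighborhoods have volume at most $C\e$ for $\e<1$, and $K(w)\triangle K(w')$ lies in the $C|w-w'|$-neighborhood of $\Theta(w)$. These conditions imply {\bf(S)}, by the rope argument of \cite{CCHS,CS}. Indeed, suppose that $|x'-x|,|y'-y|\le\e$ and that the indicators in $\Gamma(x,y)$ and $\Gamma(x',y')$ differ. Then either $y'-x'\in K(w(x))\triangle K(w(x'))$, or the segment from $y-x$ to $y'-x'$ meets $\pa K(w(x))$. In both cases $y-x$ is within $C\e$ of $\Theta(w(x))$. We may therefore take
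\[
m_{x,\e}(y)=2M\wedge\big(C\e+2M\mb_{\{\dist(y-x,\Theta(w(x)))\le C\e\}}\big).
\]

\subsection{Stability estimate}
The following estimate replaces the weak-strong Lipschitz estimate of \cite{CS}.

\begin{proposition}\label{prop:stab}
Assume {\bf(D)}. Let $b:[0,\infty)\times\bo\to\R^d$ be Borel with $|b|\le M$, and let $r$ be a bounded progressively measurable process. Suppose that $X$ and $Y$ are normally reflected in $\bo$, are driven by the same $(\F_t)$-Brownian motion, and satisfy
\[
dX_t=(b(t,X_t)+r_t)\,dt+\sqrt{2\sigma}\,dB_t-dK_t,\qquad dY_t=b(t,Y_t)\,dt+\sqrt{2\sigma}\,dB_t-d\widetilde K_t .
\]
Then, with $C=C(\mo,\sigma,M)$, for all $T>0$ and $1\le p<\infty$,
\[
\Big\|\sup_{t\le T}|X_t-Y_t|\Big\|_p\le e^{Cp(1+T)}\Big(\|X_0-Y_0\|_p+\int_0^T\|r_t\|_p\,dt\Big).
\]
\end{proposition}

To explain the idea, take $b$ smooth and replace the wall by a steep potential $U$, as in Saisho and Tanaka \cite{ST}. The expected tensor powers of the derivative of the flow solve a closed parabolic system. In its energy identity in $L^2(e^{-U}dx)$ we integrate $\nabla b$ by parts. This produces a weighted divergence, which contains the large factor $\nabla U$. Bochner's identity bounds that divergence by the dissipation of the system, and only a lower bound on $\nabla^2U$ is needed. Closed systems for moments of derivatives were used in the whole space by Beck, Flandoli, Gubinelli and Maurelli \cite{BFGM}. Convex potentials with measurable perturbations were studied by Da Prato, Flandoli, R\"ockner and Veretennikov \cite{DFRV}, under integrability conditions on the Hessian that exclude reflection.

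\section{Stability of reflected diffusions with measurable drifts}\label{sec:stab}

After a linear change of time we may take $\sigma=1$. We do so from now on, except in Section \ref{ssec:zone}. In this section $C$ depends only on $\mo$ and $M$, unless stated otherwise.

\subsection{Preliminaries}\label{ssec:pre}
Near each boundary point, the Lipschitz property gives a unit vector $l$ with $\lal l,n\ral\ge c$ for all normals $n$. A partition of unity then yields $\xi\in C^\infty_c(\R^d;\R^d)$ with
\begin{equation}\label{xi}
\lal\xi(x),n\ral\ge2\qquad\text{for }x\in\pa\mo,\ n\in\mathcal N(x).
\end{equation}
We use two known facts.

{\bf(F1)} \cite[Theorems 4.1 and 4.2]{Sai}. Assume {\bf(D)}. For each continuous path $w$ on $[0,T]$ with $w_0\in\bo$, the Skorokhod problem $x=w-k$, with $k$ a reflecting force as in \eqref{sys}, has a unique solution. The map $w\mapsto x$ is continuous in the uniform norm. Moreover $|k|_t-|k|_s\le C\operatorname{osc}_{[s,t]}w$, where $C$ depends only on $\mo$, $T$ and the modulus of continuity of $w$.

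{\bf(F2)} \cite{BH1,BH2,FT}. In a bounded Lipschitz domain, reflecting Brownian motion can be started from every point of $\bo$. It satisfies the Skorokhod equation with the classical normal. Its semigroup $P_t$ has a symmetric kernel that is bounded by $Ct^{-d/2}$ for $t\le1$.

Without {\bf(D)}, a solution means a process that becomes this reflecting Brownian motion, or $N$ independent copies of it, when its drift is removed by Girsanov's theorem. Under {\bf(D)} the two notions agree by {\bf(F1)}. In both cases, equations with bounded Borel drifts have weak solutions that are unique in law. If $X$ has a progressively measurable drift bounded by $M$, then Girsanov's theorem and H\"older's inequality give
\begin{equation}\label{gir}
\E f(X_{s+h})\le e^{qM^2h}\big(\E\,P_h(f^{q'})(X_s)\big)^{1/q'}\qquad\text{for }f\ge0,\quad q\ge2,\quad\tfrac1q+\tfrac1{q'}=1 .
\end{equation}
In particular, $X_t$ has a density for $t>0$, and
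\begin{equation}\label{dens}
\E f(X_t)\le Ct^{-d/4}\|f\|_{L^2(\mo)}\qquad\text{for }0<t\le1 .
\end{equation}

\subsection{Regularized flow}
Assume {\bf(D)}, and let $b\in C^\infty_b(\R\times\R^d;\R^d)$ with $|b|\le M$. For $X$ and $Y$ as in Proposition \ref{prop:stab}, condition {\bf(D)} gives
\[
d|X-Y|^2\le2|X-Y||r|\,dt+|X-Y|^2\big(2\|\nabla b\|_{L^\infty}dt+r_0^{-1}(d|K|+d|\widetilde K|)\big).
\]
By {\bf(F1)} and Gronwall's lemma, for $s\le t\le T$,
\begin{equation}\label{crude}
|X_t-Y_t|\le e^{\varpi(t-s)}\Big(|X_s-Y_s|+\int_s^t|r_\tau|\,d\tau\Big).
\end{equation}
Here $\varpi$ is nondecreasing with $\varpi(0+)=0$. It depends only on $\mo$, $T$, $b$, the bound on $r$, and the modulus of continuity of $B$ on $[s,t]$.

Let $\phi_{s,t}(x)$ be the solution with drift $b$ that starts from $x$ at time $s$. It is unique by \eqref{crude}, and Appendix \ref{app:pen} constructs it for every path of $B$. The maps $\phi_{s,t}$ form a flow of Lipschitz maps of $\bo$, and $\phi_{s,\cdot}$ is independent of $\F_s$. Define
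\[
\ell_{s,t}(x)=\limsup_{\bo\ni y\to x}\frac{|\phi_{s,t}(y)-\phi_{s,t}(x)|}{|y-x|}.
\]
By Rademacher's theorem, $\ell_{s,t}$ equals the operator norm $|\nabla\phi_{s,t}|$ a.e. For $s\le\tau\le t$ we have
\begin{equation}\label{sub}
\ell_{s,t}(x)\le\ell_{s,\tau}(x)\,\ell_{\tau,t}(\phi_{s,\tau}(x)),\qquad\ell_{s,t}(x)\le e^{\varpi(t-s)} .
\end{equation}
The constant in the next lemma does not depend on the derivatives of $b$.

\begin{lemma}\label{lem:energy}
For every even $k\ge2$ and $0\le s<t$,
\[
\E\int_\mo\ell_{s,t}(x)^k\,dx\le Ck^de^{Ck^2(t-s)} .
\]
\end{lemma}

\begin{proof}
$\bullet$ {\bf Step A} ({\it Penalization}): Let $\dd=\dist(\cdot,\bo)$, and let $\pi(x)$ be a nearest point of $\bo$ to $x$. Adding the inequalities {\bf(D)} at $\pi(x)$ and at $\pi(y)$ gives
\[
\Big(1-\frac{\dd(x)+\dd(y)}{2r_0}\Big)|\pi(x)-\pi(y)|\le|x-y| .
\]
Thus on $\{\dd<r_0/2\}$ the projection is unique, the field $g(x)=x-\pi(x)=\nabla(\dd^2/2)(x)$ is $3$-Lipschitz, and $\nabla g\ge-(2\dd/r_0)\Id$ a.e. By \eqref{xi}, we can fix $r_1<r_0/8$ such that $\lal\xi,g\ral\ge\dd$ on $\{\dd\le4r_1\}$.

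Choose a smooth $\zeta:\R^d\to[0,1]$, supported in $\{\dd<2r_1\}$ and equal to $1$ on $\{\dd\le r_1\}$. Choose also a compactly supported $C^{1,1}$ function $\Psi\ge0$ equal to $\dd^2/2$ on $\{\dd\le3r_1\}$. For small $\e>0$, let $U$ be the mollification of $\Psi/\e$ at scale $\e^2$, and set
\[
\gamma(dx)=e^{-U}dx,\qquad\theta=\frac2{r_0}\big(\zeta\lal\xi,\nabla U\ral+1\big).
\]
Then $U\ge0$ everywhere, $U\le1$ on $\mo$, and $|\nabla U-\nabla\Psi/\e|\le C\e$. Hence $\theta\ge\frac2{r_0}(\zeta\dd/\e+\frac12)$. On $\{\dd\le r_1\}$ we have $\nabla^2U\ge-\frac2{r_0}(\dd/\e+\e)\Id\ge-\theta\,\Id$.

Finally, take a smooth $\kappa\ge0$ that vanishes on $\{\dd\le r_1/2\}$ and equals $\|\nabla^2U\|_{L^\infty}$ on $\{\dd\ge r_1\}$. The matrix $A=\nabla^2U+\kappa\,\Id$ satisfies, on all of $\R^d$,
\begin{equation}\label{A}
A+\theta\,\Id\ge0,\qquad A+\theta\,\Id\ge\nabla^2U .
\end{equation}
In the rest of the proof, $\|\cdot\|$ is the norm of $L^2(\gamma)$, with the Hilbert--Schmidt norm on tensors. For smooth rapidly decreasing $f$, integration by parts gives, uniformly in $\e$,
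\begin{equation}\label{trace}
\int\theta|f|^2d\gamma=\frac2{r_0}\int\big(\nabla\cdot(\zeta\xi|f|^2)+|f|^2\big)d\gamma\le C\|f\|\big(\|f\|+\|\nabla f\|\big).
\end{equation}
For a vector field $\eta$ of the same kind, put $\dv_\gamma\eta=\nabla\cdot\eta-\lal\nabla U,\eta\ral$. Two integrations by parts give Bochner's identity, and \eqref{A} bounds its right side:
\begin{equation}\label{boch}
\|\dv_\gamma\eta\|^2=\int\Big(\sum_{i,j}\pa_i\eta_j\pa_j\eta_i+\lal\nabla^2U\eta,\eta\ral\Big)d\gamma\le\|\nabla\eta\|^2+\int\lal(A+\theta\,\Id)\eta,\eta\ral\,d\gamma .
\end{equation}

$\bullet$ {\bf Step B} ({\it Energy estimate}): Let $\phi^\e$ be the flow on $\R^d$ of $dx=(b-\nabla U)\,dt+\sqrt2\,dB$, and set
\[
G_{s,t}(x)=\exp\Big(-\int_s^t\kappa(\phi^\e_{s,\tau}(x))\,d\tau\Big)\nabla\phi^\e_{s,t}(x).
\]
Then $\pa_tG_{s,t}=(\nabla b-A)(\phi^\e_{s,t})G_{s,t}$, where $(\nabla b)_{ij}=\pa_jb_i$. Fix $t$ and a unit vector $e$, and define the symmetric $k$-tensor
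\[
u_s(x)=\E\big[\zeta(\phi^\e_{s,t}(x))\,(G_{s,t}(x)^{\top}e)^{\otimes k}\big].
\]
All coefficients belong to $C^\infty_b$ and $\zeta$ has compact support. So $u_s$ is smooth and rapidly decreasing together with its derivatives. The Feynman--Kac formula gives
\[
-\pa_su=\Delta u+((b-\nabla U)\cdot\nabla)u+\sum_{a=1}^k(\nabla b^{\top}-A)_{(a)}u,\qquad u_t=\zeta e^{\otimes k},
\]
where the subscript $(a)$ means that the matrix acts on the $a$-th index. For $\ii\in\{1,\dots,d\}^{k-1}$, let $\eta^\ii$ be the vector field $(u_{j\ii})_{j\le d}$, and put
\[
Q=\|\nabla u\|^2+\sum_\ii\int\lal(A+\theta\,\Id)\eta^\ii,\eta^\ii\ral\,d\gamma .
\]
By \eqref{A} and \eqref{boch}, both $\|\nabla u\|^2$ and $\sum_\ii\|\dv_\gamma\eta^\ii\|^2$ are at most $Q$. By the symmetry of $u$,
\begin{align*}
-\frac12\frac d{ds}\|u\|^2&=\Big(-\|\nabla u\|^2-k\sum_\ii\int\lal A\eta^\ii,\eta^\ii\ral\,d\gamma\Big)+\int\lal(b\cdot\nabla)u,u\ral\,d\gamma+k\sum_{\ii,i,j}\int\pa_jb_i\,\eta^\ii_i\eta^\ii_j\,d\gamma\\
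&=:I_1+I_2+I_3 .
\end{align*}

$\diamond$ Estimates of $I_1$ and $I_2$: By \eqref{A} and \eqref{trace},
\[
I_1\le-Q+k\int\theta|u|^2d\gamma\le-Q+Ck\|u\|(\|u\|+Q^{1/2}),\qquad I_2\le M\|u\|Q^{1/2}.
\]

$\diamond$ Estimate of $I_3$: We remove the derivative from $b$:
\[
I_3=-k\sum_\ii\int\big(\lal b,(\eta^\ii\cdot\nabla)\eta^\ii\ral+\lal b,\eta^\ii\ral\dv_\gamma\eta^\ii\big)d\gamma\le2kM\|u\|Q^{1/2}.
\]
Young's inequality now gives $-\frac d{ds}\|u\|^2\le Ck^2\|u\|^2$. Hence $\int_\mo|u_s|\,dx\le C\|u_s\|\le Ce^{Ck^2(t-s)}$.

$\bullet$ {\bf Step C} ({\it Passing to the limit}): For a unit vector $v$ we have $\lal u_s,v^{\otimes k}\ral=\E[\zeta(\phi^\e_{s,t})\lal e,G_{s,t}v\ral^k]$. The average of $v_1^k$ over the unit sphere is
\[
c_k=\frac{1\cdot3\cdots(k-1)}{d(d+2)\cdots(d+k-2)}\ge ck^{-(d-1)/2}.
\]
For any matrix $G$, the average of $\lal e,Gv\ral^k$ over $e$ and $v$ is at least $c_k^2|G|^k$. Therefore
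\[
\E\int_\mo\zeta(\phi^\e_{s,t})|G_{s,t}|^k\,dx\le Ck^de^{Ck^2(t-s)} .
\]
By Appendix \ref{app:pen}, for each path of $B$ we have $\phi^\e_{s,\tau}(x)\to\phi_{s,\tau}(x)$ uniformly in $(\tau,x)\in[s,t]\times\bo$. For $\e$ small, depending on the path, $\zeta=1$ and $\kappa=0$ along all these trajectories, and the integrand is $|\nabla\phi^\e_{s,t}|^k$. The functional $f\mapsto\int_\mo|\nabla f|^k$ is lower semicontinuous under uniform convergence, so Fatou's lemma completes the proof.
\end{proof}

The factor $k^2(t-s)$ in the exponent allows us to pass from an integrated bound to a pointwise one by chaining in time.

\begin{lemma}\label{lem:flow}
For all $x,y\in\bo$, $s\ge0$, $T>0$ and $p\ge1$,
\[
\Big\|\sup_{s\le t\le s+T}|\phi_{s,t}(x)-\phi_{s,t}(y)|\Big\|_p\le e^{Cp(1+T)}|x-y| .
\]
\end{lemma}

\begin{proof}
By independence of increments and iteration, it suffices to treat $s=0$, $T=1$ and integer $p$. Fix $x$ and write $x_t=\phi_{0,t}(x)$. For $m\ge1$ set
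\[
a_m=\max_{1\le j<2^m}\log^+\ell_{j2^{-m},(j+1)2^{-m}}(x_{j2^{-m}}).
\]
The interval starting at $0$ is excluded, so \eqref{dens} applies to each $x_{j2^{-m}}$ with constant $C2^{md/4}$. Independence and Lemma \ref{lem:energy} with exponent $2k$ then give, for every integer $k\ge1$,
\[
\E e^{ka_m}\le C(2^mk)^{d+1}e^{Ck^22^{-m}} .
\]
Let $k_m=\lceil3\cdot2^{m/2}\rceil$, so that $\sum_m1/k_m\le1$. By H\"older's inequality,
\[
\log\big\|e^{2\sum_ma_m}\big\|_p\le\sum_m\frac{\log\E e^{2pk_ma_m}}{pk_m}\le Cp\sum_mm2^{-m/2}\le Cp .
\]
If $0<\tau<t\le1$ are dyadic, then $[\tau,t]$ splits into finitely many of the intervals above, with at most two of each length. So \eqref{sub} gives $\ell_{0,t}(x)\le e^{\varpi(\tau)}e^{2\sum_ma_m}$. Letting $\tau\downarrow0$, we see that $\Lambda(x)=\sup_{t\le1\text{ dyadic}}\ell_{0,t}(x)$ satisfies $\|\Lambda(x)\|_p\le e^{Cp}$ for every $x\in\bo$.

Since $\mo$ is a bounded Lipschitz domain, $x$ and $y$ are joined in $\bo$ by a curve of length at most $C|x-y|$. By continuity in $t$, the quantity $\sup_{t\le1}|\phi_{0,t}(x)-\phi_{0,t}(y)|$ is at most the integral of $\Lambda$ along that curve. Minkowski's inequality concludes the proof.
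\end{proof}

\subsection{Proof of Proposition \ref{prop:stab}}\label{ssec:stab}
$\bullet$ {\bf Step A} ({\it Smooth drifts}): Here $Y_t=\phi_{0,t}(Y_0)$. By Lemma \ref{lem:flow}, it is enough to compare $X_t$ with $\phi_{0,t}(X_0)$. Take a uniform partition $(t_j)$ of $[0,T]$. For $t\in[t_i,t_{i+1}]$,
\[
X_t-\phi_{0,t}(X_0)=X_t-\phi_{t_i,t}(X_{t_i})+\sum_{j<i}\Big(\phi_{t_{j+1},t}(X_{t_{j+1}})-\phi_{t_{j+1},t}\big(\phi_{t_j,t_{j+1}}(X_{t_j})\big)\Big).
\]
Let $\Omega_t\in\F_t$ be the event that the $\frac14$-H\"older norm of $B$ on $[0,t]$ is at most $R$. If the mesh is small enough, depending on $R$, $b$ and the bound on $r$, then \eqref{crude} gives
\[
\sup_{t_j\le t\le t_{j+1}}|X_t-\phi_{t_j,t}(X_{t_j})|\le2\int_{t_j}^{t_{j+1}}|r_t|\,dt\qquad\text{on }\Omega_{t_{j+1}} .
\]
We apply Lemma \ref{lem:flow} to the $j$-th term of the sum, conditionally on $\F_{t_{j+1}}$. Since $\Omega_T\subset\Omega_{t_{j+1}}$, we obtain
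\[
\Big\|\mb_{\Omega_T}\sup_{t\le T}|X_t-\phi_{0,t}(X_0)|\Big\|_p\le2\big(1+e^{Cp(1+T)}\big)\int_0^T\|r_t\|_p\,dt .
\]
Now let $R\to\infty$.

$\bullet$ {\bf Step B} ({\it Measurable drifts}): Choose smooth $b^m$ with $|b^m|\le M$ and $b^m\to b$ a.e., and let $\phi^m$ be their flows. Use Step A to compare both $X$ and $Y$ with $\phi^m_{0,\cdot}(Y_0)$. The perturbations are $r_t+(b-b^m)(t,X_t)$ and $(b-b^m)(t,Y_t)$. Since $X_t$ and $Y_t$ have densities for $t>0$, the terms containing $b-b^m$ tend to $0$ in $L^1(0,T;L^p(\IP))$. The triangle inequality proves the proposition. It also follows that $Y=\lim_m\phi^m_{0,\cdot}(Y_0)$, so $Y$ is an adapted function of $(Y_0,B)$. \qed

\section{Global well-posedness of the SIEs}\label{sec:wp}

\subsection{The nonlinear law}\label{ssec:law}
This step is standard, see \cite{La1}, and does not need {\bf(D)}. For a measurable curve $\nu$ of probability measures, let $\Phi(\nu)$ be the curve of time marginals of the solution with drift $V_t[\nu_t]$ and initial law $\rho_0$. Girsanov's theorem and Pinsker's inequality give
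\[
\|\Phi(\nu)_t-\Phi(\nu')_t\|_{TV}^2\le\frac{M^2}2\int_0^t\|\nu_s-\nu'_s\|_{TV}^2\,ds .
\]
By Picard iteration, $\Phi$ has a unique fixed point $\rho$ on $[0,\infty)$.

\subsection{Proof of Theorem \ref{thm:wp}}
By Section \ref{ssec:law}, equation \eqref{nl} is the reflected equation with the fixed bounded Borel drift $V_t[\rho_t]$. Weak existence and Section \ref{ssec:stab} show that it has a pathwise unique strong solution.

The product $\mo^N$ is a bounded Lipschitz domain in $\R^{dN}$. Its normals at $(x_1,\dots,x_N)$ are the unit vectors $(a_1n_1,\dots,a_Nn_N)$ with $a_i\ge0$ and $n_i\in\mathcal N(x_i)$, where $a_i=0$ if $x_i\in\mo$. Hence $\mo^N$ satisfies {\bf(D)} with the same $r_0$. The system \eqref{sys} is a normally reflected equation in $\mo^N$ with a bounded Borel drift, so the same argument applies to it. The density bound is proved in Appendix \ref{app:dens}. \qed

\section{Propagation of chaos}\label{sec:pc}

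\subsection{Law of large numbers for the interacting particles}
The next lemma transfers moment bounds from $(Y^i)$ to $(X^i)$ on arbitrary time intervals. Its proof combines the entropy argument of \cite{JW} with a time-dependent exponent, a device due to Gross \cite{G}. R\'enyi bounds for stationary systems were obtained in \cite{Z}. Condition {\bf(D)} is not needed here.

\begin{lemma}\label{lem:renyi}
There is $\lambda=C(d)M^2$ such that, with $q_T=1+e^{\lambda T}$, every measurable functional $G\ge0$ of $N$ paths on $[0,T]$ satisfies
\begin{equation}\label{transfer}
\E G(X^1,\dots,X^N)\le2\|G(Y^1,\dots,Y^N)\|_{q_T}.
\end{equation}
In particular, $r^i_t=V_t[\mu^N_t](X^i_t)-V_t[\rho_t](X^i_t)$ satisfies, for $t\le T$ and $p\ge1$,
\begin{equation}\label{lln}
\|r^i_t\|_p\le C(d)M\sqrt{pq_T/N}.
\end{equation}
\end{lemma}

\begin{proof}
Set $\bar r^i_t=V_t[\rho^N_t](Y^i_t)-V_t[\rho_t](Y^i_t)$ and $R_t=\sum_i|\bar r^i_t|^2$. Conditionally on $Y^i_t$, the vector $N\bar r^i_t$ is the sum of $N-1$ independent centered terms and one diagonal term, all bounded by $2M$. Hoeffding's inequality gives
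\begin{equation}\label{hoef}
\|\bar r^i_t\|_p\le C(d)M\sqrt{p/N}\qquad\text{for all }p\ge1 .
\end{equation}
So for a suitable $\lambda=C(d)M^2$, Jensen's inequality yields
\[
\E e^{R_t/\lambda}\le\frac1N\sum_i\E e^{N|\bar r^i_t|^2/\lambda}\le2 .
\]
Let
\[
Z_t=\exp\Big(\frac1{\sqrt2}\sum_i\int_0^t\lal\bar r^i_s,dB^i_s\ral-\frac14\int_0^tR_s\,ds\Big).
\]
Under $Z_T\IP$ the processes $Y^i$ solve \eqref{sys}, so $\E G(X)=\E[Z_TG(Y)]$ by uniqueness in law. Since $R$ is bounded, $Z$ has moments of all orders. Put
\[
q=1+e^{-\lambda t},\qquad F=\E Z_t^q,\qquad H=\E[Z_t^q\log(Z_t^q/F)]\ge0 .
\]
It\^o's formula gives
\[
F'=-\frac{\lambda(q-1)}q(H+F\log F)+\frac{q(q-1)}4\E[Z_t^qR_t].
\]
The entropy inequality gives $\E[Z_t^qR_t]\le\lambda(H+F\log2)$. As $q/4\le1/q$, we obtain
\[
F'\le\frac{\lambda(q-1)}qF\log\frac2F .
\]
Since $F(0)=1$, it follows that $F\le2$ at all times. H\"older's inequality proves \eqref{transfer}, and \eqref{lln} follows from \eqref{transfer} and \eqref{hoef}.
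\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The particle $X^i$ has drift $V_t[\rho_t](X^i_t)+r^i_t$. We apply Proposition \ref{prop:stab} to $X^i$ and $Y^i$, in the filtration of the whole system and with $b=V[\rho]$. Together with \eqref{lln}, it gives
\[
\|\err^i_T\|_p\le e^{Cp(1+T)}\,T\,C(d)M\sqrt{pq_T/N}.
\]
This is the first bound, after increasing $C$. The second follows from $\E\max_i\err^i_T\le N^{1/p}\|\err^1_T\|_p$ with $p=1\vee\sqrt{\log N}$. The last assertion follows from the triangle inequality, because $\W_p(\mu^N_t,\rho^N_t)$ is at most $(\frac1N\sum_i(\err^i_T)^p)^{1/p}$ for $p<\infty$, and at most $\max_i\err^i_T$ for $p=\infty$. \qed

\subsection{Proof of Theorem \ref{thm:zone}}\label{ssec:zone}
Here $\sigma>0$ is arbitrary, and constants depend only on the quantities listed in the theorem.

$\bullet$ {\bf Step A} ({\it Uniform law of large numbers}): Let $J=\lceil\frac12\log_2N\rceil$ and $\e_j=2^{-j}\diam\mo$. For $0\le j\le J$, take an $\e_j$-net $\mathcal Z_j$ of $\bo$ with at most $C2^{jd}$ points. If $j\ge1$, assign to each $z\in\mathcal Z_j$ a parent $z^-\in\mathcal Z_{j-1}$ with $|z-z^-|\le2\e_j$.

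For fixed $t$, let $\mathcal G_j$ consist of the functions $m_{z,2\e_j}$ and the coordinates of $\Gamma_t(z,\cdot)-\Gamma_t(z^-,\cdot)$, for $z\in\mathcal Z_j$. The term with $z^-$ is omitted when $j=0$. By {\bf(S)}, each $f\in\mathcal G_j$ satisfies $|f|\le2M$ and $\int f^2d\rho_t\le C2^{-j}$. Set
\[
H_t=\sum_{j=0}^J\max_{f\in\mathcal G_j}\Big|\int f\,d(\rho^N_t-\rho_t)\Big| .
\]
Bernstein's inequality and the associated maximal inequality \cite[Chapter 2]{BLM} give
\[
\E H_t\le C\sum_{j=0}^J\Big(\sqrt{\frac{(j+1)2^{-j}}N}+\frac{j+1}N\Big)\le\frac C{\sqrt N}.
\]

$\bullet$ {\bf Step B} ({\it Comparison of the velocity fields}): Let $D_t=\max_i|X^i_t-Y^i_t|$, and let $j\le J$ be the largest index with $D_t\le\e_j$. Then $\e_j\le2D_t+CN^{-1/2}$. Given $i$, choose $z\in\mathcal Z_j$ with $|Y^i_t-z|\le\e_j$. Condition {\bf(S)} gives
\begin{align*}
|V_t[\mu^N_t](X^i_t)-V_t[\rho^N_t](z)|&\le\int m_{z,2\e_j}\,d\rho^N_t\le C\e_j+H_t,\\
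|V_t[\rho_t](z)-V_t[\rho_t](Y^i_t)|&\le\int m_{z,2\e_j}\,d\rho_t\le C\e_j .
\end{align*}
Summing over the ancestors of $z$ gives $|V_t[\rho^N_t](z)-V_t[\rho_t](z)|\le\sqrt d\,H_t$. By convexity, the reflecting forces do not increase $|X^i-Y^i|$. Therefore
\[
D_t\le C\int_0^t\big(D_s+N^{-1/2}+H_s\big)ds .
\]
Gronwall's lemma and Step A complete the proof. \qed

\subsection{Proof of Theorem \ref{thm:lip}}
By \cite[Theorem 1]{FG} for compactly supported laws, $\E\W_p^p(\rho^N_t,\rho_t)\le C\tau_N^p$. Moving one sample point changes $\W^p_p(\rho^N_t,\rho_t)$ by at most $(\diam\mo)^p/N$. The bounded differences inequality \cite[Theorem 6.2]{BLM} therefore gives
\[
\|\W_p^p(\rho^N_t,\rho_t)\|_{q_T}\le C\tau_N^p+CN^{-1/2}\le C\tau_N^p .
\]
We conclude by \eqref{transfer} and Jensen's inequality. \qed

\section{Optimality}\label{sec:opt}

\subsection{An initial separation}
In all three examples, $\rho_0$ is uniform on a ball $B(a,\eta)$ with $\overline B(a,3\eta)\subset\mo$, and
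\[
\Gamma_t(x,y)=(y_d-x_d)e_d\qquad\text{for }t\le1 .
\]
Until one of $X^i$, $Y^i$ reaches the boundary, and for $t\le1$, we have $X^i_t-Y^i_t=v_te_d$, where
\[
v_t=\int_0^te^{s-t}\int y_d\,(\mu^N_s-\rho_s)(dy)\,ds .
\]
Given $c_1>0$, call the index $i$ {\it good} if $Y^i$ stays in $B(a,2\eta)$ during $[0,1]$ and
\begin{equation}\label{good}
\sup_{t\le1}|v_t|<\eta,\qquad c_1\le\sqrt N|v_1|\le1/c_1 .
\end{equation}
A good index satisfies $X^i_1-Y^i_1=v_1e_d$.

\begin{lemma}\label{lem:good}
There are $c_0,c_1>0$ such that, for large $N$, at least $c_0N$ indices are good with probability at least $\frac12$. In particular, the index $1$ is good with probability at least $c_0/2$.
\end{lemma}

\begin{proof}
By Girsanov's theorem and the support theorem for Brownian motion, $Y^i$ stays in $B(a,2\eta)$ with some probability $2c_0>0$, and $\int_0^1e^{s-1}\lal Y^i_s,e_d\ral ds$ has positive variance. By the law of large numbers, at least $c_0N$ of the $Y^i$ stay in the ball with probability tending to $1$.

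Define $\bar v$ like $v$, with $\rho^N$ in place of $\mu^N$. Then $\sup_{t\le1}|\bar v_t|\to0$ in probability, and $\sqrt N\bar v_1$ converges in law to a nondegenerate Gaussian. So the probability that $\bar v$ violates \eqref{good} is arbitrarily small for small $c_1$ and large $N$. By \eqref{transfer}, the same holds for $v$. The last assertion follows by exchangeability.
\end{proof}

\subsection{Proof of Theorem \ref{thm:opt}}
$\bullet$ ({\it Proof of} (i)): The kernel $(y_d-x_d)e_d$ has the form \eqref{zone}, with $K$ a large ball and $\nabla\varphi(z)=-z_de_d$ on that ball. It satisfies {\bf(S)}, and the bound follows from Lemma \ref{lem:good}.

$\bullet$ ({\it Proof of} (ii)): Take $a=0$, $\eta=\frac1{10}$ and $\Gamma_t(x,y)=\sgn x$ for $t>1$. Conditionally on $\F_1$, the pairs $(X^i,Y^i)$ then evolve independently. We work under this conditioning and fix a good index. Write its pair as $(y_t,y_t+z_t)$, where $z_1=|v_1|$ and $|y_1|<\frac3{10}$. Let $\tau$ be the first time $t\ge1$ at which $|y_t|=\frac12$, $z_t=N^{-1/4}$ or $t=2$. On $[1,\tau]$,
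\[
dy=\sgn(y)\,dt+\sqrt2\,dB,\qquad dz=2\,\mb_{\{-z<y<0\}}\,dt .
\]
The function $F(y,z)=\int_0^1|y+sz|\,ds$ is $C^1$ for $z>0$. It satisfies $|F_y|\le1$, $|F_z|\le\frac12$ and $F_{yy}=\frac2z\mb_{\{-z<y<0\}}$, so that $F_{yy}\,dt=dz/z$. It\^o's formula gives
\begin{equation}\label{logz}
\log\frac{z_\tau}{z_1}\ge-1-\int_1^\tau F_y\,dy .
\end{equation}
Put $\beta=\sqrt{\log N}$. Let $\mathbb Q$ be the Girsanov transform under which, on $[1,\tau]$,
\[
dy=(\sgn y-\beta F_y)\,dt+\sqrt2\,dB'
\]
for a Brownian motion $B'$. Then $\E(d\mathbb Q/d\IP)^2\le e^{\beta^2/2}=\sqrt N$.

Outside $\{-z\le y\le0\}$ we have $F_y=\sgn y$, and the time spent in that set is at most $N^{-1/4}$. The event $|y_\tau|=\frac12$ therefore requires $\sqrt2|B'_t-B'_s|\ge\frac15+(\beta-1)(t-s)$ for some $1\le s<t\le2$. Its $\mathbb Q$-probability tends to $0$. On $\{\tau=2\}$, the right side of \eqref{logz} is at least
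\[
\beta(1-N^{-1/4})-2-\sqrt2\int_1^\tau F_y\,dB',
\]
and the last integral has variance at most $1$. Since $N^{-1/4}\ge z_1e^{\beta/2}$ for large $N$, we get $\mathbb Q(z_\tau\ge z_1e^{\beta/2})\ge\frac12$. By the Cauchy--Schwarz inequality, this event has $\IP$-probability at least $\frac14N^{-1/2}$. Among $c_0N$ independent good pairs, it occurs for at least one with probability tending to $1$. This proves (ii).

$\bullet$ ({\it Proof of} (iii)): Take $a=(\frac14,0)$, $\eta=\frac1{40}$ and $\Gamma_t=0$ for $t>1$. Near the vertex, the modulus of reflecting Brownian motion is a two-dimensional Bessel process. So it never hits the vertex, and by Girsanov's theorem neither do $X^i$ and $Y^i$. Rounding off the vertex gives domains that satisfy {\bf(D)}. By localization, \eqref{sys} and \eqref{nl} thus have unique strong solutions.

Condition on $\F_1$, suppose that the index $1$ is good, and write $X,Y,v$ for $X^1,Y^1,v_1$. We first bring the pair close to the vertex. With $A=2/\sin\frac\pi{2\alpha}$, the set
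\[
S=\Big\{A|v|+re^{i\psi}:|v|<r<\tfrac12,\ |\psi|<\tfrac\pi{2\alpha}\Big\}
\]
lies in $\mo$ at distance at least $2|v|$ from $\pa\mo$, for large $N$. Let $\tau$ be the exit time of $Y$ from $S$ after time $1$. On $[1,\tau]$ there is no reflection and $X-Y=ve_2$.

In the polar coordinates defining $S$, the function $f=(r^{-\alpha}-(4r)^\alpha)\cos\alpha\psi$ is positive and harmonic. It vanishes on $\pa S$ except on the inner arc, where $f\le|v|^{-\alpha}$. Also $f(Y_1)\ge c$ and $\int_Sf\le C$. Let $\mathcal A$ be the event that $Y$ exits through the inner arc by time $T-1$. Optional stopping and the bound on the planar heat kernel give
\[
c\le|v|^{-\alpha}\,\IP(\mathcal A\mid\F_1)+\frac C{T-2}.
\]
We fix $T$ so large that $\IP(\mathcal A\mid\F_1)\ge c|v|^\alpha$.

Next we show that the vertex separates the pair. In polar coordinates at the origin, let $u=J_\alpha(\omega r)\sin\alpha\psi$, where $J_\alpha$ is the Bessel function and $\omega>0$ is a zero of $J_\alpha'$. This is a Neumann eigenfunction, so $P_tu=e^{-\omega^2t}u$. Near the origin,
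\[
\pa_2u=c\,r^{\alpha-1}\big(\cos((1-\alpha)\psi)+O(r^2)\big)\ge c\,r^{\alpha-1},
\]
because $(1-\alpha)\frac\pi{2\alpha}<\frac\pi2$. On $\mathcal A$, the segment from $Y_\tau$ to $X_\tau$ lies in $\mo\cap\overline B(0,(A+2)|v|)$. Hence $|u(X_\tau)-u(Y_\tau)|\ge c|v|^\alpha$.

On the other hand, $|u(x)-u(y)|\le C|x-y||y|^{\alpha-1}$ on $\bo$. This follows from $|\nabla u|\le Cr^{\alpha-1}$ when $|x-y|\le c|y|$, and from $|u|\le Cr^\alpha$ otherwise. By the strong Markov property, on $\mathcal A$,
\[
c|v|^\alpha\le\big|\E[u(X_T)-u(Y_T)\mid\F_\tau]\big|\le C\,\E\big[|X_T-Y_T|^2\mid\F_\tau\big]^{1/2}\,\E\big[|Y_T|^{2\alpha-2}\mid\F_\tau\big]^{1/2}.
\]
The last factor is bounded by {\bf(F2)}, since $T-\tau\ge1$. For $p\ge2$, Jensen's inequality now gives $\E[|X_T-Y_T|^p\mid\F_1]\ge c^p|v|^{\alpha(p+1)}$. We conclude by \eqref{good} and Lemma \ref{lem:good}. \qed

\appendix

\section{Convergence of the penalized flow}\label{app:pen}
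This is a variant of the penalty method of \cite{ST}. We keep the notation of Lemma \ref{lem:energy} and fix a path of $B$. Let $x_\e\to x$ in $\bo$, and put $y^\e_\tau=\phi^\e_{s,\tau}(x_\e)$ and $W_\tau=\sqrt2(B_\tau-B_s)$. On $[s,t]$,
\[
y^\e_\tau=w^\e_\tau-\frac1\e\int_s^\tau\nabla\Psi(y^\e),\qquad w^\e_\tau=x_\e+W_\tau+\int_s^\tau\big(b(\cdot,y^\e)+O(\e)\big).
\]
The family $(w^\e)$ is relatively compact in the uniform norm.

Given $0<\delta<r_1/4$, choose a smooth path $\widetilde W$ with $\widetilde W_s=0$ and $|W-\widetilde W|\le\delta$. The path $z=y^\e-W+\widetilde W$ is $C^1$. As long as $\dd(z)\le r_1$, we have $\nabla\Psi(y^\e)=g(y^\e)$ and $|g(y^\e)-g(z)|\le3\delta$. Hence
\[
\frac d{d\tau}\frac{\dd(z)^2}2\le\dd(z)\Big(L_\delta-\frac{\dd(z)-3\delta}\e\Big),
\]
with $L_\delta$ independent of $\e$. So $\dd(z)\le3\delta+\e L_\delta$ on $[s,t]$ for small $\e$. Since $\delta$ is arbitrary, $g(y^\e)\to0$ uniformly.

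Whenever $g(y^\e)\ne0$, it is a positive multiple of a normal at $\pi(y^\e)$. Thus $\pi(y^\e)$ solves the Skorokhod problem for the path $w^\e-g(y^\e)$. By {\bf(F1)}, along any subsequence on which $w^\e$ converges, $y^\e$ converges uniformly to a solution of the reflected equation with drift $b$ starting from $x$. By \eqref{crude}, this solution is unique and continuous in $x$. This constructs $\phi$. Since the sequence $x_\e$ was arbitrary, the convergence is uniform on $[s,t]\times\bo$.

\section{A bound for the density}\label{app:dens}
We run Moser's iteration on \eqref{gir}. By {\bf(F2)} and Jensen's inequality, $\|P_h\rho_s\|_{L^\infty}\le(Ch^{-d/2})^{1/q}\|\rho_s\|_{L^q}$ for $h\le1$. Using \eqref{gir} with exponent $2q$, the symmetry of $P_h$ and duality, we get for $q\ge2$
\[
\|\rho_{s+h}\|_{L^{2q}}\le e^{2qM^2h}\Big(1\vee(Ch^{-d/2})^{1/q}\|\rho_s\|_{L^q}\Big).
\]
Given $0<t\le1$, we iterate this with $q_j=2^{j+1}/t$ and $h_j=3t4^{-j-1}$ for $j\ge0$. Then
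\[
\sum_jh_j=t,\qquad\sum_jq_jh_j=3,\qquad\sum_j\frac{\log(Ch_j^{-d/2})}{q_j}\le Ct\log\frac et\le C .
\]
With $t_j=h_0+\dots+h_{j-1}$, it follows that $\|\rho_{s+t_j}\|_{L^{q_j}}\le C(1\vee\|\rho_s\|_{L^\infty})$ for all $j$. Since $\rho_{s+t_j}\to\rho_{s+t}$ weakly and $q_j\to\infty$, we obtain
\[
\|\rho_{s+t}\|_{L^\infty}\le C(1\vee\|\rho_s\|_{L^\infty}).
\]
Iterating over unit time intervals proves the last assertion of Theorem \ref{thm:wp}.

\end{document}
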